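# Tukey's conjecture for correlated means holds asymptotically, and exactly for two-variance designs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tukey conjectured in 1953 that the Tukey–Kramer intervals for all pairwise differences of $n$ normal means are conservative for every covariance matrix. We prove this up to an error that tends to zero as $n\to\infty$, uniformly over all covariance matrices and all levels. We prove it exactly, for every $n$, when the pairwise standard errors take two values or form a tree metric. The main tool is a new comparison inequality for Gaussian measures of lattice Voronoi cells. The general conjecture at fixed $n$ remains open.

## 1. Introduction

Let $X$ be a centered Gaussian vector in $\mathbb R^n$, $n\ge2$, possibly singular. Its *variogram* is $\Gamma_{ij}=\operatorname{Var}(X_i-X_j)$, and we write $\ell_{ij}=\sqrt{\Gamma_{ij}}$. Let $Z_1,Z_2,\dots$ be independent standard normal variables. For $q>0$ put

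$$
p_\Gamma(q)=\mathbb P\big(|X_i-X_j|\le q\,\ell_{ij}\ \ \forall i,j\big),\qquad
P_n(q)=\mathbb P\Big(\max_{i,j\le n}|Z_i-Z_j|\le q\sqrt2\Big).
$$

**Tukey's conjecture** (the "generalized Tukey conjecture"; see [17, 7, 6]). *For all $n$, $\Gamma$ and $q$, we have $p_\Gamma(q)\ge P_n(q)$.*

The conjecture says that the studentized-range critical value of a balanced one-way layout is valid in every normal linear model. An independent estimate of scale is handled by conditioning on it, because all statements below are uniform in $q$.

### Previous results

- Hayter [4] proved the conjecture for independent coordinates, and later [5] for variograms of the form $\Gamma_{ij}=a_i+a_j$.
- Brown [3] proved the case $n=3$. Seo, Mano and Fujikoshi [14] extended it to vector means, and Seo and Nishiyama [15] report a proof for $n=4$.
- For arbitrary $n$ and $\Gamma$, the best general bound I know is Šidák's [16], namely $p_\Gamma(q)\ge \mathbb P(|Z_1|\le q)^{n(n-1)/2}$. At the critical value where $P_n(q)=1-\alpha$, this bound is $\exp(-\Theta(\sqrt{\log n}))$, which tends to $0$.

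A related one-sided problem, for the maximum of unit-variance Gaussians, was recently solved by Mulgund [11]. We do not use that result.

### New results

**Theorem 1.** *As $n\to\infty$,*
$$
\delta_n:=\sup_{\Gamma}\,\sup_{q>0}\,\big(P_n(q)-p_\Gamma(q)\big)\longrightarrow0 .
$$
*Hence the worst-case coverage of the Tukey–Kramer intervals of nominal level $1-\alpha$, over all covariance matrices, converges to $1-\alpha$.*

Theorem 1 rests on an exact inequality: the conjecture becomes true if $\sqrt{\Gamma_{ij}}$ is replaced by any tangent line to the square root.

**Theorem 2.** *For all $n$, $\Gamma$ and all $q,\lambda>0$,*
$$
\mathbb P\Big(|X_i-X_j|\le \frac q2\Big(\frac{\Gamma_{ij}}\lambda+\lambda\Big)\ \ \forall i,j\Big)\ \ge\ P_n(q).
$$

Equality holds when $\ell_{ij}=\lambda$ for all $i\ne j$. There are two immediate consequences.

- Take $\lambda=\sqrt{\ell_{\min}\ell_{\max}}$ and $R=\ell_{\max}/\ell_{\min}$. Then the conjecture holds for every $n$ after the intervals are lengthened by the factor $(R^{1/2}+R^{-1/2})/2$. For $R\le1.2$ this factor is below $1.005$.
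- Take $\lambda=\sqrt2$. If all $\Gamma_{ij}\le2$, then the range of $X$ is *stochastically* dominated by the range of $Z_1,\dots,Z_n$. Fernique's classical inequality [10, Theorem 3.15] gives this comparison only for increasing convex functions of the range.

**Theorem 3.** *Tukey's conjecture holds for every $n$ and $q$ in each of the following cases.*

*(a) The numbers $\Gamma_{ij}$, $i\ne j$, take at most two values.*

*(b) The numbers $\ell_{ij}$ are the distances between $n$ vertices of a weighted tree.*

Case (a) covers the intrablock analysis of every connected partially balanced incomplete block design with two associate classes. This includes group divisible, triangular and square lattice designs. Case (b) covers every ultrametric $\Gamma$, as arises from nested variance components.

### The idea

The starting point is the variogram viewpoint in the work of Röttger, Engelke and Zwiernik [13] on Hüsler–Reiss distributions. Their estimator replaces a given matrix by a variogram lying *entrywise below it*, chosen to have maximal determinant [13, Proposition 5.2].

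This replacement has a geometric meaning for the matrix of thresholds. Every variogram below the thresholds defines a lattice Voronoi cell inside the acceptance region, and their estimator gives the cell of largest volume. Unlike the acceptance region in general, these cells have centrally symmetric facets. This symmetry determines the sign of the derivative along a suitable interpolation.

The affine thresholds have an interpretation in the Hüsler–Reiss setting. For $\lambda=q$, Theorem 2 bounds all the Hüsler–Reiss extremal functions $X_i-X_k-\Gamma_{ik}/2$ simultaneously. Gaussian measures of Voronoi cells were differentiated, for another purpose, by Regev and Stephens-Davidowitz [12].

## 2. A comparison inequality for Voronoi cells

Let $H=\{x\in\mathbb R^n:\sum x_i=0\}$, let $\Pi$ be the orthogonal projection onto $H$, and let $\Lambda=\mathbb Z^n\cap H$. The vectors $e_{ij}=e_i-e_j$, $i\ne j$, are the *roots*. For a symmetric operator $B$ write $B(a,b)=\langle a,Bb\rangle$ and $B(a)=B(a,a)$.

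As in [13], a symmetric matrix $M$ with zero diagonal defines the operator $[M]=-\frac12\Pi M\Pi$ on $H$. It satisfies
$$
[M](a)=-\sum_{i<j}a_ia_jM_{ij},\qquad [M](e_{ij})=M_{ij}.
$$
The covariance of $\Pi X$ is $[\Gamma]$. If all off-diagonal entries of $M$ equal $1$, then $[M]=I/2$.

Let $\gamma_\Sigma$ be the centered Gaussian measure on $H$ with covariance $\Sigma$. For positive semidefinite $B$ define
$$
V(B)=\{x\in H:\ \langle a,x\rangle\le B(a)\ \ \forall a\in\Lambda\}.
$$
Keeping only the roots gives
$$
\mathbb P\big(|X_i-X_j|\le B(e_{ij})\ \ \forall i\ne j\big)\ \ge\ \gamma_{[\Gamma]}(V(B)). \tag{1}
$$

Suppose $B$ is positive definite. Then $V(B)$ is the Voronoi cell of the lattice $2B\Lambda$ for the norm $\langle x,B^{-1}x\rangle^{1/2}$. Call $a\in\Lambda\setminus\{0\}$ *$B$-relevant* if
$$
B(b,a-b)<0\qquad\text{for all } b\in\Lambda\setminus\{0,a\}.
$$
The following facts go back to Minkowski and Voronoi.

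**Lemma 4.** *Let $B$ be positive definite.*

*(i) The inequalities with $a$ relevant suffice to define $V(B)$.*

*(ii) A relevant vector $a$ is primitive and minimizes $B$ on $a+2\Lambda$.*

*(iii) Each set $F_a=\{x\in V(B):\langle a,x\rangle=B(a)\}$ is symmetric about $Ba$.*

*Proof.* (i) If $a\neq0$ is not relevant, then $B(a)\ge B(b)+B(a-b)$ for some $b\notin\{0,a\}$. So the inequality for $a$ follows from two inequalities with smaller values of $B$. These values form a discrete set, and induction applies.

(ii) If $a=kb$ with $b\in\Lambda$ and $k\ge2$, then $B(b,a-b)>0$, so $a$ is not relevant. The second claim follows from $B(a-2b)=B(a)-4B(b,a-b)$.

(iii) For $x\in F_a$ and $b\in\Lambda$,
$$
\langle b,2Ba-x\rangle=2B(a,b)-B(a)+\langle a-b,x\rangle\le 2B(a,b)-B(a)+B(a-b)=B(b),
$$
with equality for $b=a$. ∎

Below, $dS$ denotes Lebesgue measure on a hyperplane of $H$.

**Lemma 5.** *Let $\Sigma$ be positive definite and let $\varphi$ be the density of $\gamma_\Sigma$. Let $F$ be a compact convex subset of the hyperplane $\{\langle a,x\rangle=h\}$, symmetric about a point $\kappa$ of that hyperplane. Then*
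$$
\int_F\langle\kappa,\Sigma^{-1}x\rangle\,\varphi\,dS\ \ge\ \frac{h^2}{\Sigma(a)}\int_F\varphi\,dS .
$$

*Proof.* Write $(x,y)=\langle x,\Sigma^{-1}y\rangle$, with norm $\|\cdot\|$. Put $\mu=h\Sigma a/\Sigma(a)$ and $\delta=\kappa-\mu$. On the hyperplane, $(\mu,x)=\|\mu\|^2=h^2/\Sigma(a)$. Consequently, on the hyperplane,
$$
(\kappa,x)=\frac{h^2}{\Sigma(a)}+(\delta,x-\mu),\qquad \varphi(x)=\varphi(\mu)\,e^{-\|x-\mu\|^2/2}.
$$
Anderson's inequality [1] states that the centered Gaussian measure of an origin-symmetric convex set does not increase as the set is translated outward along a ray. Thus
$$
G(\tau)=\int_{F-\kappa}e^{-\|y+\tau\delta\|^2/2}\,dS(y)
$$
is nonincreasing for $\tau\ge0$. The claim follows from
$$
0\le-G'(1)=\int_F(\delta,x-\mu)\,e^{-\|x-\mu\|^2/2}\,dS(x).\qquad∎
$$

**Proposition 6.** *Let $\Sigma$ and $B$ be positive semidefinite and $A$ positive definite. Suppose that*
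$$
B(a)^2\ge A(a)\,\Sigma(a) \tag{2}
$$
*for every $a$ that is $(B+sA)$-relevant for some $s>0$. Then $\gamma_\Sigma(V(B))\ge\gamma_A(V(A))$.*

*Proof.* For $s>0$ define
$$
B_s=B+sA,\qquad \Sigma_s=\Sigma+2sB+s^2A,\qquad f(s)=\gamma_{\Sigma_s}(V(B_s)).
$$
Both operators are positive definite, and $\Sigma_s'=2B_s$. The path preserves the discriminant:
$$
B_s(a)^2-A(a)\Sigma_s(a)=B(a)^2-A(a)\Sigma(a). \tag{3}
$$

Fix a compact interval in $(0,\infty)$. Let $\mathcal R$ be the set of vectors that are $B_s$-relevant for some $s$ in this interval. The forms $B_s$ are uniformly equivalent there and $\Lambda/2\Lambda$ is finite, so $\mathcal R$ is finite by Lemma 4(ii). Its elements are primitive, so their hyperplanes are pairwise distinct.

For a polytope $\{\langle a,x\rangle\le h_a,\ a\in\mathcal R\}$ with distinct hyperplanes, the Gaussian measure is $C^1$ in the covariance and in $(h_a)$. Indeed, Fubini's theorem gives the $h_a$-derivative as $|a|^{-1}\int_{F_a}\varphi\,dS$, which is continuous by dominated convergence.

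The density $\varphi_s$ of $\gamma_{\Sigma_s}$ satisfies the heat equation
$$
\partial_s\varphi_s=\operatorname{div}(B_s\nabla\varphi_s)=-\operatorname{div}\big(\varphi_s\,B_s\Sigma_s^{-1}x\big).
$$
Write $F_a$ for the faces of $V(B_s)$. The divergence theorem gives
$$
f'(s)=\sum_{a\in\mathcal R}\frac1{|a|}\int_{F_a}\Big(A(a)-\langle B_sa,\Sigma_s^{-1}x\rangle\Big)\varphi_s\,dS .
$$
By Lemma 4(iii), $F_a$ is symmetric about $B_sa$. Lemma 5, (3) and (2) now give
$$
f'(s)\le\sum_{a\in\mathcal R}\frac1{|a|}\Big(A(a)-\frac{B_s(a)^2}{\Sigma_s(a)}\Big)\int_{F_a}\varphi_s\,dS\le0 .
$$
So $f$ is nonincreasing on $(0,\infty)$.

As $s\to\infty$, we use $V(B_s)\supseteq sV(A)$ to get
$$
f(s)\ge\gamma_{\Sigma_s/s^2}(V(A))\longrightarrow\gamma_A(V(A)).
$$
For $s<s_0$ we have $f(s)\le\gamma_{\Sigma_s}(V(B_{s_0}))$. This set is closed, so the portmanteau theorem gives $f(0+)\le\gamma_\Sigma(V(B_{s_0}))$. Finally, $V(B_{s_0})$ decreases to $V(B)$ as $s_0\downarrow0$. ∎

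## 3. Proofs of Theorems 2 and 3

In this section $\Sigma=[\Gamma]$ and $A=q^2I/2$.

Only roots can be $A$-relevant, because $a_i>0>a_j$ implies $\langle e_{ij},a-e_{ij}\rangle=a_i-a_j-2\ge0$. Hence $V(A)=\{x\in H:|x_i-x_j|\le q^2\ \forall i,j\}$, and
$$
\gamma_A(V(A))=P_n(q). \tag{4}
$$

**Proof of Theorem 2.** Take $B=\frac q2\big(\Sigma/\lambda+\lambda I/2\big)$. Then $B(e_{ij})=\frac q2(\Gamma_{ij}/\lambda+\lambda)$. The arithmetic–geometric mean inequality gives (2) for every $a$. Apply (1), Proposition 6 and (4). ∎

**Proof of Theorem 3.** Take $B=q[\ell]$, so that $B(e_{ij})=q\ell_{ij}$. This operator is positive semidefinite, by a classical observation of Schoenberg: we have $\ell_{ij}=\sqrt{\pi/2}\,\mathbb E|X_i-X_j|$, and for $a\in H$,
$$
-\sum_{i<j}a_ia_j|x_i-x_j|=\int_{\mathbb R}\Big(\sum_{i:\,x_i>y}a_i\Big)^2dy\ge0 .
$$
It remains to verify (2) for a vector $a$ that is $B_s$-relevant, where $B_s=B+sA$ and $s>0$.

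*(a)* Let the off-diagonal entries of $\ell$ lie in $\{\ell_1,\ell_2\}$ with $\ell_1<\ell_2$, and call pairs *short* or *long* accordingly. Let $N=[G]$, where $G$ is the $0$–$1$ matrix of long pairs. Then $2N(b,c)$ is an integer for $b,c\in\Lambda$. With $m=|a|^2/2$,
$$
[\ell](a)=\ell_1(m-N(a))+\ell_2N(a),\qquad \Sigma(a)=\ell_1^2(m-N(a))+\ell_2^2N(a).
$$
Therefore
$$
B(a)^2-A(a)\Sigma(a)=-q^2(\ell_2-\ell_1)^2\,N(a)\,(m-N(a)).
$$
So it suffices to show that $N(a)\le0$ or $N(a)\ge m$.

Call a root $e_{ij}$ *conformal* if $a_i>0>a_j$. If no conformal root is short, then
$$
m-N(a)=-\sum_{i<j\text{ short}}a_ia_j\le0 .
$$

Otherwise, write $a$ as a sum of conformal roots, one of which is short. We add these roots one at a time, beginning with the short one, at which $N=0$.

Let $b\ne a$ be the current partial sum, which is nonzero. Relevance gives $B_s(b,a-b)<0$, so some unused root $c$ has $B_s(b,c)<0$. Now $B_s$ is a positive combination of $I$ and $N$, and conformality gives $\langle b,c\rangle\ge0$. Hence $N(b,c)<0$, and integrality gives $2N(b,c)\le-1$. Since $N(c)\le1$,
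$$
N(b+c)=N(b)+2N(b,c)+N(c)\le N(b).
$$
Add $c$ and continue. At the end, $N(a)\le0$.

*(b)* Move each of the $n$ points to a new leaf, attached by an edge of length $sq/2$. Each edge $e$ of the new tree has a length $w_e$ and cuts off a set $S_e$ of the $n$ points. Writing $b(S)=\sum_{i\in S}b_i$, we have
$$
B_s(b,c)=q\sum_e w_e\,b(S_e)\,c(S_e),
$$
since the two quadratic forms agree on all roots.

The numbers $a(S_e)$ form an integer flow on the tree whose sources and sinks are among the $n$ new leaves. Follow the flow from a source $i$ until it reaches a sink $j$. Then $e_{ij}(S_e)\,(a-e_{ij})(S_e)\ge0$ for every $e$, so $B_s(e_{ij},a-e_{ij})\ge0$. Relevance forces $a=e_{ij}$, and for roots (2) is an equality. ∎

## 4. Proof of Theorem 1

We first discard pairs whose constraints are unlikely to fail. We then cover the remaining pairs by clusters of total size barely more than $n$, within which the recentered variables are nearly uncorrelated. Finally, we apply Theorem 2 once, to all the standardized variables.

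### Preliminaries

Fix $\alpha\in(0,1)$ and define $q=q_n$ by $P_n(q)=1-\alpha$. It suffices to prove
$$
\liminf_{n\to\infty}\ \inf_\Gamma p_\Gamma(q_n)\ge1-\alpha. \tag{5}
$$
Indeed, $p_\Gamma$ and $P_n$ are monotone. Applying (5) with $\alpha=1/J,\dots,(J-1)/J$ gives $\limsup\delta_n\le1/J$ for every $J$.

We may assume $\ell_{ij}>0$ for $i\neq j$. Otherwise, add independent noise of size tending to zero and use the reverse Fatou lemma.

Fix an integer $L\ge1$ and put $\varepsilon=1/L$. All $O(\cdot)$ and $o(\cdot)$ terms may depend on $\alpha$ and $\varepsilon$, but they are uniform in $\Gamma$. We take $n$ large throughout.

Let $\Psi(x)=\mathbb P(Z_1>x)$, and define $b_n$ by $n\Psi(b_n)=1$. It is classical [9, Chapter 1] that
$$
b_n\Big(\max_{i\le n} Z_i-\min_{i\le n} Z_i-2b_n\Big)
$$
converges in law to a sum of two independent standard Gumbel variables. The limit has a positive density bounded by $1/e$.

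Put $t=q/\sqrt2$ and $t'=t-\varepsilon/t$. Then $t=b_n+O(1/b_n)$. Using $\Psi(x)\asymp x^{-1}e^{-x^2/2}$, we obtain
$$
n\Psi(t)\asymp1,\qquad n\asymp qe^{q^2/4},\qquad n^2\Psi(q)\asymp q,\qquad P_n(\sqrt2\,t')\ge1-\alpha-\varepsilon. \tag{6}
$$

Write $X_i=\langle g,v_i\rangle$ with $g$ standard Gaussian in $\mathbb R^n$. Put
$$
u_{ij}=(v_i-v_j)/\ell_{ij},\qquad D_{ij}=\{|\langle g,u_{ij}\rangle|>q\}.
$$
Thus $1-p_\Gamma(q)=\mathbb P(\bigcup D_{ij})$. Call a set of unordered pairs *negligible* if the union of its events $D_{ij}$ has probability $o(1)$. By (6), **every set of $o(n^2/q)$ pairs is negligible.**

### Step 1. Local scales

Let $r_i$ be the $\lceil nq^{-5}\rceil$-th smallest of the numbers $\ell_{ij}$, $j\ne i$. Call a pair *close* if $\ell_{ij}<\max(r_i,r_j)$. Any set $C$ of indices contains at most $|C|\,nq^{-5}$ close pairs. In particular, the close pairs are negligible.

We claim that the pairs with $\ell_{ij}>3\min(r_i,r_j)$ are also negligible.

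Each set $\{k:\ell_{jk}\le r_j\}$ has at least $nq^{-5}$ elements. A random sample of $\lceil2q^5\log n\rceil$ indices misses a given one of these sets with probability at most $n^{-2}$. So some set $S$ of size $O(q^7)$ meets all of them.

Let $\Omega_1$ be the event that $|\langle g,u_{ik}\rangle|\le0.8q$ for all $k\in S$ and $i\ne k$. By (6),
$$
\mathbb P(\Omega_1^c)\le2n|S|e^{-0.32q^2}=o(1).
$$
Suppose $\ell_{ij}>3r_j$, and choose $k\in S$ with $\ell_{jk}\le r_j$. Then $k\ne i$ and $\langle u_{ij},u_{ik}\rangle\ge\sqrt{8/9}>0.9$. On $D_{ij}\cap\Omega_1$, the part of $\langle g,u_{ik}\rangle$ independent of $\langle g,u_{ij}\rangle$ must exceed $0.1q$ in absolute value. Hence
$$
\mathbb P(D_{ij}\cap\Omega_1)\le4\Psi(q)\Psi(0.1q).
$$
The sum over all these pairs is $O(q\Psi(0.1q))=o(1)$, which proves the claim.

We may therefore restrict attention to pairs with
$$
\max(r_i,r_j)\le\ell_{ij}\le3\min(r_i,r_j). \tag{7}
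$$

### Step 2. Quadratic tests

A *test* is a positive semidefinite $n\times n$ matrix $M$ with Frobenius norm $\|M\|_F\le1$. Given a family $\mathcal M$ of tests, call a pair *marked* if $M(u_{ij})>q^{-1.8}$ for some $M\in\mathcal M$.

Start with $\mathcal M=\emptyset$. As long as some test would mark more than $n^2q^{-7}$ new pairs, add it to $\mathcal M$. The process stops with $|\mathcal M|\le q^7$, and then
$$
\text{for every test }M,\text{ at most }n^2q^{-7}\text{ unmarked pairs have }M(u_{ij})>q^{-1.8}. \tag{8}
$$

We claim that the pairs with $M(u_{ij})>q^{-1.9}$ for some $M\in\mathcal M$ are negligible.

The Laurent–Massart inequality [8, Lemma 1] implies, for any test $M$ and $x\ge1$,
$$
\mathbb P\big(|M(g)-\operatorname{tr}M|>4x\big)\le2e^{-x}. \tag{9}
$$
Take $x=q^{0.05}$. Let $\Omega_2$ be the event that $M(g)\le\operatorname{tr}M+4x$ for all $M\in\mathcal M$. Then $\mathbb P(\Omega_2^c)\le2q^7e^{-x}=o(1)$.

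Suppose $u=u_{ij}$ and $\eta:=M(u)>q^{-1.9}$ for some $M\in\mathcal M$. Write $g=\xi u+g'$, where $g'=Qg$ and $Q$ is the orthogonal projection onto $u^\perp$. Then
$$
M(g)=\xi^2\eta+2\xi\langle Mu,g'\rangle+M(g').
$$
The matrix $QMQ$ is a test with trace at least $\operatorname{tr}M-1$, and $|Mu|^2\le\eta$. By (9) and the Gaussian tail bound, outside an event of probability at most $4e^{-x}$ that depends only on $g'$,
$$
M(g')\ge\operatorname{tr}M-1-4x,\qquad |\langle Mu,g'\rangle|\le\sqrt{2x\eta}.
$$
If $D_{ij}$ also occurs, then $y:=|\xi|\sqrt\eta>x$, and for large $n$,
$$
M(g)-\operatorname{tr}M\ge y^2-2y\sqrt{2x}-1-4x>4x .
$$
So $\Omega_2$ fails. Since $\xi$ and $g'$ are independent, $\mathbb P(D_{ij}\cap\Omega_2)\le8\Psi(q)e^{-x}$. The sum over all these pairs is $O(qe^{-x})=o(1)$, which proves the claim.

Let $\mathcal G$ be the graph whose edges are the pairs satisfying (7) and
$$
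M(u_{ij})\le q^{-1.9}\qquad\text{for all }M\in\mathcal M. \tag{10}
$$
We have shown that the non-edges of $\mathcal G$ are negligible.

### Step 3. A cover with small overlap

Put $h_i=\lfloor\log_3r_i\rfloor$. By (7), $|h_i-h_j|\le1$ on every edge. Choose a residue $h$ modulo $L$ such that at most $\varepsilon n$ indices have $h_i\equiv h$. Define the *bands*
$$
W_k=\{i:\ h+kL\le h_i\le h+(k+1)L\},\qquad k\in\mathbb Z .
$$
Every edge lies in a band, and $\sum_k|W_k|\le(1+\varepsilon)n$. Call $R=3^{h+kL}$ the *scale* of $W_k$. Within the band, $r_i\ge R$ for every vertex, and every edge has $R\le\ell_{ij}\le3^{L+2}R$.

On the subgraph induced by each band we run the ball-growing procedure of Awerbuch [2], combined with removal of low-degree vertices. Repeat the following until no vertices remain.

- If a vertex has current degree less than $nq^{-2}$, delete it and *discard* its edges.
- Otherwise pick any vertex, and let $K_r$ be the ball of graph radius $r$ around it in the current graph. Take the least $r\ge1$ with $|K_{r+1}|\le(1+\varepsilon)|K_r|$. Declare $C=K_{r+1}$ a *cluster* and delete $K_r$.

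In the second case, all edges deleted with $K_r$ lie inside $C$. Also $r=O(\log q)$, because $|K_1|\ge nq^{-2}$.

Only $O(n^2q^{-2})$ edges are discarded, so they are negligible. Every other edge lies in a cluster. The deleted balls are disjoint within each band, so
$$
|C|\ge nq^{-2}\ \text{ for each cluster},\qquad n':=\sum_C|C|\le(1+\varepsilon)^2n. \tag{11}
$$

Let $C$ be a cluster from a band of scale $R$. Any $i,j\in C$ are joined by a path of $O(\log q)$ edges in that band. Since $v\mapsto M(v)^{1/2}$ is a seminorm, the edge-length bound and (10) give
$$
\ell_{ij}=O(R\log q),\qquad M(v_i-v_j)=O(R^2q^{-1.9}\log^2q)\quad(M\in\mathcal M). \tag{12}
$$
If the pair is not close, then $\ell_{ij}\ge R$, so $M(u_{ij})\le q^{-1.8}$ for all $M\in\mathcal M$. Thus **every pair in a cluster is close or unmarked.**

### Step 4. Near-orthogonality within clusters

Fix a cluster $C$ of scale $R$. Put
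$$
w_i=v_i-\frac1{|C|}\sum_{k\in C}v_k,\qquad T=\frac1{|C|}\sum_{i\in C}w_iw_i^{\mathsf T}.
$$
Then $T\ne0$, the matrix $M=T/\|T\|_F$ is a test, and
$$
\|T\|_F=\operatorname{tr}(MT)=\frac1{|C|^2}\sum_{\{i,j\}\subseteq C}\ell_{ij}^2\,M(u_{ij}).
$$
By Step 1, (8) and (11), the number of pairs in $C$ with $M(u_{ij})>q^{-1.8}$ is at most
$$
|C|\,nq^{-5}+n^2q^{-7}\le2|C|^2q^{-3}.
$$
For these pairs we use $M(u_{ij})\le1$. Together with (12), this gives $\|T\|_F=O(R^2q^{-1.8}\log^2q)$.

Now $\sum_{i,j\in C}\langle w_i,w_j\rangle^2=|C|^2\|T\|_F^2$. So only $O(|C|^2q^{-1.4}\log^4q)$ pairs in $C$ have $|\langle w_i,w_j\rangle|>q^{-1.1}R^2$. Summed over all clusters, this is $o(n^2/q)$.

Hence, apart from a negligible set, every pair lies in a cluster for which
$$
|\langle w_i,w_j\rangle|\le q^{-1.1}\ell_{ij}^2. \tag{13}
$$

### Step 5. Applying Theorem 2

For each cluster $C$ and each $i\in C$, let $U_{C,i}=\langle g,w_i/|w_i|\rangle$. If $w_i=0$, use any unit vector in place of $w_i/|w_i|$. These are $n'$ jointly Gaussian standard normal variables. If there are no clusters, all pairs are negligible and we are done.

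Apply Theorem 2 to these variables with $\lambda=\sqrt2$ and critical value $\sqrt2\,t'$. With probability at least $P_{n'}(\sqrt2\,t')$, every two of them satisfy
$$
\tfrac12|U-U'|\le t'\big(1-\tfrac12\operatorname{Cov}(U,U')\big). \tag{14}
$$

If $n'\le n$, then $P_{n'}\ge P_n$. If $n'>n$, then $Z_1,\dots,Z_{n'}$ has the same range as $Z_1,\dots,Z_n$ unless the maximum or the minimum has index above $n$. By (11), this has probability at most $2(n'-n)/n'\le4\varepsilon$. So by (6), the event (14) has probability at least $1-\alpha-5\varepsilon$.

Next, $\Psi(t+c/t)\le e^{-c}\Psi(t)$ for $c>0$. By (6), there is a constant $c=c(\alpha,\varepsilon)$ such that, with probability at least $1-\varepsilon$,
$$
\max_{C,i}|U_{C,i}|\le\bar t:=t+c/t. \tag{15}
$$

**Claim.** *For large $n$, if (14) and (15) hold, then $D_{ij}$ does not occur for any pair satisfying (13).*

Fix such a pair and its cluster, and drop $C$ from the notation. Rescale so that $\ell_{ij}^2=2$. We must show $\frac12|X_i-X_j|\le t$. Put
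$$
\beta=\langle w_i,w_j\rangle,\quad m=\tfrac12\big(|w_i|+|w_j|\big),\quad d=\tfrac12\big||w_i|-|w_j|\big|,\quad y=\tfrac12|U_i-U_j| .
$$
Then $\beta=O(t^{-1.1})$ and $m^2+d^2=1+\beta$. We have $X_i-X_j=|w_i|U_i-|w_j|U_j$ and $\frac12|U_i+U_j|=\max(|U_i|,|U_j|)-y$. Hence
$$
\tfrac12|X_i-X_j|\le my+d(\bar t-y). \tag{16}
$$
The right side is nondecreasing in $y$, because $m\ge d$.

Suppose $d\ge\frac12$. Since $y\le\bar t$, the right side of (16) is at most $m\bar t\le(\frac34+\beta)^{1/2}\,\bar t<t$.

Suppose $d<\frac12$. Then $|w_i||w_j|=1+\beta-2d^2\ge\frac13$, so
$$
\rho:=\operatorname{Cov}(U_i,U_j)=\frac\beta{1+\beta-2d^2}=\beta+O(\beta^2+|\beta|d^2).
$$
Since $m\le1+\frac12(\beta-d^2)$, for large $n$ we get
$$
m\big(1-\tfrac\rho2\big)\le1-\tfrac{d^2}2+O(\beta^2+|\beta|d^2)\le1-\tfrac{d^2}4+O(\beta^2).
$$
By (14), we may replace $y$ in (16) by $y_0=t'(1-\rho/2)$. Also $\bar t-y_0=O(t^{-1}+t|\beta|)=O(t^{-0.1})$. Therefore
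$$
\tfrac12|X_i-X_j|\le t'-\tfrac14t'd^2+O(d\,t^{-0.1})+O(t^{-1.2})\le t'+O(t^{-1.2}),
$$
where the last step maximizes over $d$. As $t'=t-\varepsilon/t$, this is less than $t$ for large $n$. The claim is proved.

All other pairs are negligible, so $p_\Gamma(q)\ge1-\alpha-6\varepsilon-o(1)$ uniformly in $\Gamma$. Letting $\varepsilon\to0$ proves (5), and with it Theorem 1. ∎

## 5. What remains open

Tukey's conjecture is the statement $\delta_n=0$ for every $n$. We have proved $\delta_n\to0$, without a numerically useful rate, and the exact statement for the two classes in Theorem 3. The obstacle to extending that proof is that, for general $\Gamma$, the form $B=q[\ell]$ can violate (2) at relevant vectors that are not roots.

## References

1. T. W. Anderson, The integral of a symmetric unimodal function over a symmetric convex set and some probability inequalities, *Proc. Amer. Math. Soc.* 6 (1955), 170–176.
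2. B. Awerbuch, Complexity of network synchronization, *J. ACM* 32 (1985), 804–823.
3. L. D. Brown, A note on the Tukey–Kramer procedure for pairwise comparisons of correlated means, in *Design of Experiments: Ranking and Selection*, Dekker, 1984.
4. A. J. Hayter, A proof of the conjecture that the Tukey–Kramer multiple comparisons procedure is conservative, *Ann. Statist.* 12 (1984), 61–75.
5. A. J. Hayter, Pairwise comparisons of generally correlated means, *J. Amer. Statist. Assoc.* 84 (1989), 208–213.
6. Y. Hochberg and A. C. Tamhane, *Multiple Comparison Procedures*, Wiley, 1987.
7. C. Y. Kramer, Extension of multiple range tests to group correlated adjusted means, *Biometrics* 13 (1957), 13–18.
8. B. Laurent and P. Massart, Adaptive estimation of a quadratic functional by model selection, *Ann. Statist.* 28 (2000), 1302–1338.
9. M. R. Leadbetter, G. Lindgren and H. Rootzén, *Extremes and Related Properties of Random Sequences and Processes*, Springer, 1983.
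10. M. Ledoux and M. Talagrand, *Probability in Banach Spaces*, Springer, 1991.
11. A. Mulgund, Stochastic domination of Gaussian maxima by the regular simplex, arXiv:2609.28452.
12. O. Regev and N. Stephens-Davidowitz, A reverse Minkowski theorem, arXiv:1611.05979.
13. F. Röttger, S. Engelke and P. Zwiernik, Total positivity in multivariate extremes, *Ann. Statist.* 51 (2023); arXiv:2112.14727.
14. T. Seo, S. Mano and Y. Fujikoshi, A generalized Tukey conjecture for multiple comparisons among mean vectors, *J. Amer. Statist. Assoc.* 89 (1994), 676–679.
15. T. Seo and T. Nishiyama, The multivariate Tukey–Kramer multiple comparison procedure among four correlated mean vectors, Technical Report 06-07, Hiroshima University, 2006.
16. Z. Šidák, Rectangular confidence regions for the means of multivariate normal distributions, *J. Amer. Statist. Assoc.* 62 (1967), 626–633.
17. J. W. Tukey, *The Problem of Multiple Comparisons*, manuscript, Princeton University, 1953.
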